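\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\x}{\boldsymbol x}
\newcommand{\U}{\boldsymbol U}
\newcommand{\Y}{\mathcal Y}
\newcommand{\K}{\mathcal K}
\newcommand{\dd}{\operatorname{div}}
\newcommand{\dif}{\,\mathrm d}

\begin{document}
\title[Self-Similar Solutions with Large Data]{Forward Self-Similar Solutions of the Three-Dimensional Full Compressible Navier-Stokes Equations with Large Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Navier-Stokes equations for a viscous, heat-conducting ideal gas in $\R^3$ have a global self-similar solution for every spherically symmetric, scale-invariant initial state with positive density and temperature. The size of the data, the adiabatic exponent, and the physical transport coefficients are unrestricted. For positive times the solution is smooth away from the centre, and the density, the velocity gradient, and the Hessian of the temperature are continuous up to the centre. The density can vanish only at that point. The profile is obtained from problems on annuli, which are solved by degree theory and estimated independently of both radii. Regularity at the centre follows from a Lyapunov function for the ratio of the local Reynolds number to the stress.
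\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A viscous, heat-conducting ideal gas in $\R^3$ obeys
\begin{equation}\label{CNS}
\begin{cases}
\partial_t\rho+\dd(\rho\U)=0,\\
\partial_t(\rho\U)+\dd(\rho\U\otimes\U)+\nabla p=\dd\mathbb S,\\
\partial_t(\rho E)+\dd((\rho E+p)\U)=\dd(\mathbb S\U)+\kappa\Delta e.
\end{cases}
\end{equation}
The unknowns are the density $\rho$, the velocity $\U$, and the specific internal energy $e$, which is proportional to the temperature. The constitutive laws are
\[
p=(\gamma-1)\rho e,\qquad E=e+\tfrac12|\U|^2,\qquad
\mathbb S=\mu(\nabla\U+\nabla\U^\top)+\lambda\dd\U\,\mathbb I,
\]
with constants satisfying
\begin{equation}\label{phys}
\gamma>1,\qquad \kappa>0,\qquad \mu>0,\qquad \zeta:=\lambda+\tfrac23\mu\ge0 .
\end{equation}
We write $\beta:=2\mu+\lambda=\zeta+\frac43\mu$.

System \eqref{CNS} is invariant under $(\rho,\U,e)(\x,t)\mapsto(\rho,\ell\U,\ell^2e)(\ell\x,\ell^2t)$ for $\ell>0$. The spherically symmetric initial states with positive density and temperature that are fixed by this scaling are
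\begin{equation}\label{data}
(\rho_0,\U_0,e_0)(\x)=\Big(\rho_\infty,\ A\frac{\x}{|\x|^2},\ \frac{B}{|\x|^2}\Big),\qquad \rho_\infty>0,\quad A\in\R,\quad B>0 .
\end{equation}
We look for solutions with the same invariance:
\begin{equation}\label{ansatz}
(\rho,\U,e)(\x,t)=\Big(\rho(r),\ \frac{u(r)}{\sqrt t}\frac{\x}{|\x|},\ \frac{e(r)}{t}\Big),\qquad r=\frac{|\x|}{\sqrt t}.
\end{equation}
Set $W:=\frac r2-u$ and $d:=u'+\frac{2u}r$. For $r>0$, system \eqref{CNS} becomes
\begin{equation}\label{P}
\begin{cases}
W\rho'=\rho d,\\
-\rho(\frac u2+Wu')+p'=\beta d',\\
-\rho(e+We')+pd=Q+\kappa(e''+\frac2re'),
\end{cases}
\end{equation}
where
\[
Q:=\beta d^2-\frac{4\mu}{r^2}(ru^2)'=\zeta d^2+\frac{4\mu}3\Big(u'-\frac ur\Big)^2\ge0 .
\]

For the incompressible Navier-Stokes equations, Jia-\v Sver\'ak \cite{JS} proved that scale-invariant data of any size, locally H\"older continuous away from the origin, generate a forward self-similar solution. Other constructions were given by Korobkov-Tsai \cite{KT} and Bradshaw-Tsai \cite{BT}. These results go beyond the reach of perturbation theory in critical spaces, and they underlie much of the work on non-uniqueness.

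For \eqref{CNS}, the closest earlier work is that of Germain-Iwabuchi \cite{GI}. In dimensions at least three, they constructed radial forward self-similar solutions of two kinds: smooth ones, and ones whose density vanishes at the centre. Their construction is perturbative. It starts from small parameters prescribed near the centre, and the data \eqref{data} are read off at infinity afterwards. Backward self-similar solutions were excluded under smallness or finite-energy assumptions by Germain-Iwabuchi-L\'eger \cite{GIL}. To our knowledge, it has remained open whether a forward self-similar solution exists for prescribed large data \eqref{data}.

The general existence theory does not answer this question. The global results of Matsumura-Nishida \cite{MN} and Danchin \cite{D} require small data, and the weak theory of Feireisl \cite{F} excludes the ideal gas with constant coefficients. Large data can be treated in one dimension (Kazhikhov-Shelukhin \cite{KS}) and outside a ball (Jiang \cite{J}). With the centre included, spherically symmetric weak solutions were constructed by Hoff \cite{H} for isothermal flow, by Hoff-Jenssen \cite{HJ} for \eqref{CNS} in a ball, and by Chen-Huang-Zhu \cite{CHZ} for \eqref{CNS} in the whole space. These solutions may contain a vacuum ball, and the energy equation is obtained only outside it. Moreover, \cite{CHZ} requires $\U_0\in L^4$ and $e_0-1\in L^2$, which both fail for \eqref{data} when $A\neq0$. Regularity at the centre is a real issue for large solutions, since radial implosions of \eqref{CNS} have been constructed by Gu-Huang \cite{GH}.

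In this paper we solve \eqref{CNS} for all data \eqref{data}. We take from \cite{CHZ}, which builds on \cite{H,HJ,J}, the following idea. One removes both a small ball and the far field, and bounds the density away from the inner boundary, independently of both radii, by means of the mass coordinate and the integrated momentum equation of \cite{KS}. The centre is dealt with only after the limit has been taken.

Three difficulties are specific to the present problem. First, the data have infinite energy and infinite relative entropy, so the basic estimate of \cite{CHZ} is unavailable. We replace it with an identity that controls the energy inside a sphere together with the pointwise values on that sphere. Second, system \eqref{P} degenerates where $W=0$, which is how a vacuum ball would appear. We show that $W$ stays positive. Third, the energy bounds allow the local Reynolds number to diverge at the centre, so that viscosity alone does not give regularity there. We combine the momentum and energy equations into a Lyapunov function that excludes this behaviour.

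The main theorem is stated in \S\ref{s2}. The strategy and the annular problems are described in \S\ref{s3}, and the uniform estimates are proved in \S\ref{s4}. In \S\ref{s5} we solve the annular problems and obtain a profile on $(0,\infty)$. The centre is treated in \S\ref{s6}.

\section{Self-Similar Solutions and Main Theorem}\label{s2}

\begin{definition}[Profiles]\label{def}
A triple $(\rho,u,e)\in C^\infty((0,\infty))$ with $\rho>0$ and $e>0$ is a profile with data $(\rho_\infty,A,B)$ if the following hold:
\begin{enumerate}
\item[(i)] The fields \eqref{ansatz} extend to $\R^3\times(0,\infty)$ with $\rho\in C^0$, $\U\in C^1$, and $e\in C^2$, and they satisfy all three equations \eqref{CNS} in the sense of distributions on $\R^3\times(0,\infty)$.
\item[(ii)] $(\rho,\,ru,\,r^2e)\to(\rho_\infty,A,B)$ as $r\to\infty$.
\end{enumerate}
\end{definition}

\begin{theorem}[Main Theorem]\label{main}
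Assume \eqref{phys}. For all $\rho_\infty>0$, $A\in\R$, and $B>0$, there exists a profile with data $(\rho_\infty,A,B)$. The corresponding solution has the following properties:
\begin{enumerate}
\item[(i)] For some $C>0$ and all $(\x,t)\in\R^3\times(0,\infty)$,
\[
0\le\rho\le C,\qquad |\U|\le\frac{C|\x|}{|\x|^2+t},\qquad
\frac{C^{-1}}{|\x|^2+t}\le e\le\frac{C}{|\x|^2+t}.
\]
\item[(ii)] As $t\searrow0$, it converges to the data \eqref{data} locally uniformly in $\R^3\setminus\{0\}$. The convergence also holds in $L^s_{\rm loc}(\R^3)$, with $s<\infty$ for $\rho$, $s<3$ for $\U$, and $s<\frac32$ for $e$.
\item[(iii)] The number
\[
\Psi_0:=-\frac{\rho_\infty A}{2}+2\int_0^\infty\frac{\rho u^2}{r}\dif r
\]
is finite, and the profile satisfies
\[
p(0)=\max\{\Psi_0,0\},\qquad \beta d(0)=\max\{-\Psi_0,0\}.
\]
Thus the density vanishes at the centre if and only if $\Psi_0\le0$. This never happens when $A\le0$.
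\end{enumerate}
\end{theorem}

\begin{remark}
The point vacuum in {\rm(iii)} does occur for some small data, by \cite{GI}. We do not claim that the profile is unique, or that its density is differentiable at the centre. The numerical constants in \S\ref{s6} are specific to three dimensions.
\end{remark}

\section{Main Strategy and Reformulation}\label{s3}

The map $(\rho,\U,e)(\x,t)\mapsto(\rho/\rho_\infty,\U,e)(\x/\rho_\infty,t/\rho_\infty)$ preserves \eqref{CNS} and the form \eqref{ansatz}. It turns the data into $(1,\rho_\infty A,\rho_\infty^2B)$. We therefore assume from now on that $\rho_\infty=1$.

In \S\ref{s4}--\S\ref{s5}, constants $C_0$ depend only on $(\gamma,\mu,\lambda,\kappa,A,B)$, and constants $C(b)$ depend in addition on $b$. We write $z_\pm:=\max\{\pm z,0\}$ and $K:=\frac{\gamma}{\gamma-1}$.

\subsection{Main strategy}
The proof has two parts.
\begin{enumerate}
\item[(I)] We rewrite \eqref{P} as a first-order system and pose it on $a\le r\le L$. We prove estimates that are uniform in $a$ and $L$ on compact subsets of $(0,\infty)$, solve the problem by the Leray-Schauder degree, and let $a\to0$ and $L\to\infty$. The use of degree theory and expanding domains for self-similar profiles follows the incompressible theory \cite{JS,KT}.
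\item[(II)] We study the resulting solution as $r\to0$. The main step is to bound a monotone stress function $\Psi$. The limits of $\rho$, $u'$, and $e$ at the centre then follow.
\end{enumerate}

\subsection{Reformulation as a first-order system}
Let $E=e+\frac12u^2$. For unknowns $(N,\Psi,F,u,e)$ with $N>0$ and $W>0$, set $\rho:=N/(r^2W)$ and consider
\begin{align}
N'&=\frac{3N}{2W}=\tfrac32r^2\rho,\label{S1}\\
\Psi'&=-\frac{2\rho u^2}{r},\label{S2}\\
F'&=\tfrac12r^2\rho E,\label{S3}\\
\beta d&=p-\Psi-\rho Wu,\label{S4}\\
\kappa r^2e'+Ne&=F+\tfrac12Nu^2+r^2u\Psi+4\mu ru^2.\label{S5}
\end{align}
Here $\frac23N$ plays the role of the mass coordinate at time $t=1$, and $F$ is the inward flux of total energy. Equations \eqref{S2} and \eqref{S4} are the self-similar version of the integrated momentum equation of \cite{KS,CHZ}. Integrated forms of the profile equations are also used in \cite{GI}.

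\begin{lemma}\label{equiv}
Every solution of \eqref{S1}--\eqref{S5} is smooth and solves \eqref{P}. If \eqref{S3} and \eqref{S4} hold, then \eqref{S5} is equivalent to
\begin{equation}\label{Y}
\Y'=(\rho E+p)u-\frac{2\lambda u^2}{r},\qquad\text{where }\ \Y:=\frac Fr+\kappa e+\frac\beta2u^2 .
\end{equation}
\end{lemma}

\begin{proof}
Smoothness is clear, since the system is regular where $W>0$. From $N=r^2\rho W$ we have
\[
N'-\tfrac32r^2\rho=r^2(W\rho'-\rho d).
\]
Hence \eqref{S1} gives $\eqref{P}_1$, and also $(\rho W)'=\frac\rho2+\frac{2\rho u}r$. Differentiating \eqref{S4}, we find
\[
\Psi'+\frac{2\rho u^2}r=p'-\beta d'-\rho\Big(\frac u2+Wu'\Big),
\]
so \eqref{S2} gives $\eqref{P}_2$. By \eqref{S4}, equation \eqref{S5} reads
\[
F=NE+\kappa r^2e'+r^2u(\beta d-p)-4\mu ru^2 .
\]
Differentiating this and using \eqref{S1} and $\eqref{P}_2$, we obtain
\begin{equation}\label{Fprime}
F'-\tfrac12r^2\rho E=\kappa(r^2e')'+r^2\big(Q+\rho(e+We')-pd\big),
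\end{equation}
so \eqref{S3} gives $\eqref{P}_3$.

Finally, \eqref{S4} yields $\beta uu'=u(p-\Psi-\rho Wu)-\frac{2\beta u^2}r$. With \eqref{S3}, this gives
\[
r^2\Big(\Y'-(\rho E+p)u+\frac{2\lambda u^2}r\Big)=\kappa r^2e'+Ne-F-\tfrac12Nu^2-r^2u\Psi-4\mu ru^2 .\qedhere
\]
\end{proof}

\subsection{The approximation problem in an annulus}
For $\theta\in[0,1]$, set $Y_\theta:=\frac12\theta B+\frac14\theta^2A^2$, so that $0\le Y_\theta\le Y_1$ and $Y_1>0$. \emph{Problem} $(a,L,\theta)$ is to solve \eqref{S1}--\eqref{S5} on $[a,L]$ with $W>0$, $e\ge0$, and
\begin{equation}\label{BC}
u(a)=F(a)=0,\qquad N(L)=\frac{L^3}2,\qquad \Psi(L)=-\frac{\theta A}2,\qquad \Y(L)=Y_\theta .
\end{equation}
At the inner boundary the gas is at rest and no energy passes. The outer values are the leading terms of these quantities for the data $(1,\theta A,\theta B)$. Note that $F\ge0$, that $N$ and $F$ are nondecreasing, and that $\Psi$ is nonincreasing.

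\section{The A-Priori Estimates}\label{s4}

\begin{theorem}\label{priori}
There is $r_0>0$, depending only on $(\gamma,\mu,\lambda,\kappa,A,B)$, such that every solution of Problem $(a,L,\theta)$ with $0<2a<r_0<L$ satisfies the following estimates:
\begin{enumerate}
\item[(i)] On $[r_0,L]$,
\[
W\ge\frac r4,\qquad |u|+e+\frac Fr\le C_0,\qquad
|\rho-1|+|\Y-Y_\theta|+\Big|\Psi+\frac{\theta A}2\Big|\le\frac{C_0}r,\qquad \frac12\le\rho\le2 .
\]
\item[(ii)] On $[a,L]$,
\begin{equation}\label{virial}
0\le F\le\frac K4\Big(r^3\Psi+3\beta r^2u+\frac12r^2N+\frac12|A|a^3\Big).
\end{equation}
\item[(iii)] For each $\delta\in[2a,r_0]$, on $[\delta,r_0]$,
\[
|u|+e+|\Psi|+F\le C(\delta),\qquad C(\delta)^{-1}\le W,\,N,\,\rho\le C(\delta).
\]
The same bounds hold on $[a,r_0]$ with a constant $C(a)$.
\end{enumerate}
\end{theorem}

\subsection{Estimates in the far field}
\begin{proof}[Proof of Theorem \ref{priori}(i)]
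Let $r_1$ be the smallest number in $[r_0,L]$ such that $\Y\le2Y_1$ on $[r_1,L]$. Since $\Y(L)\le Y_1$, we have $r_1<L$. The constants below do not depend on $r_0$.

All three terms of $\Y$ are nonnegative, so $|u|+e+F/r\le C_0$ on $[r_1,L]$. If $r_0$ is large, then $W\ge r/4$ there, and \eqref{S1} gives
\[
\Big|\Big(\log\frac{N}{r^3}\Big)'\Big|=\frac{3|u|}{rW}\le\frac{C_0}{r^2}.
\]
With \eqref{BC}, this shows that $|\rho-1|\le C_0/r\le\frac12$ for large $r_0$. Next, by \eqref{S3},
\[
\int_r^L\rho E\dif s=2\int_r^L\frac{F'}{s^2}\dif s\le\frac{2F(L)}{L^2}+4\int_r^L\frac F{s^3}\dif s\le\frac{C_0}r .
\]
The right-hand sides of \eqref{Y} and \eqref{S2} are bounded by $C_0\rho E$ on $[r_1,L]$. Hence
\[
|\Y-Y_\theta|+\Big|\Psi+\frac{\theta A}2\Big|\le\frac{C_0}r .
\]
Choose $r_0$ so that also $C_0/r_0<Y_1$. Then $\Y(r_1)<2Y_1$, which forces $r_1=r_0$.
\end{proof}

\subsection{The virial inequality}
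\begin{proof}[Proof of Theorem \ref{priori}(ii)]
Multiply \eqref{S4} by $r^2$ and integrate from $a$ to $r$. Integrating the term in $\Psi$ by parts and using \eqref{S2}, we get
\[
\beta r^2u=\int_a^r\Big(p+\frac{\rho u^2}3\Big)s^2\dif s-\frac12\int_a^r\rho us^3\dif s-\frac{r^3\Psi(r)}3+\frac{a^3\Psi(a)}3 .
\]
We have $\Psi(a)\ge\Psi(L)\ge-\frac{|A|}2$. Since $u(s)<\frac s2$, equation \eqref{S1} gives
\[
\frac12\int_a^r\rho us^3\dif s\le\frac{r^2}4\int_a^r\rho s^2\dif s\le\frac{r^2N}6 .
\]
Finally, $\frac12\rho E\le\frac{3K}4(p+\frac13\rho u^2)$. Together with \eqref{S3} and $F(a)=0$, these facts prove \eqref{virial}.
\end{proof}

\subsection{Upper and lower bounds of the density}
\begin{proof}[Proof of Theorem \ref{priori}(iii)]
Let $b=\delta/2$ for the first assertion, and $b=a$ for the second. The proof has three steps.

\smallskip
1. By (i) and monotonicity, $N+F\le C_0$ on $[a,r_0]$. Hence
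\begin{equation}\label{mass}
\int_a^{r_0}\rho(1+E)s^2\dif s\le C_0 .
\end{equation}
It follows from \eqref{S2} that $|\Psi|\le C(b)$ on $[b,r_0]$. On this interval $u<\frac r2$, and \eqref{virial} gives $u\ge-C(b)$. Equation \eqref{S5} now gives $-e'\le C(b)(1+e)$. Integrating inward from $r_0$, we obtain $e\le C(b)$.

\smallskip
2. Set $Z:=r^2W=N/\rho$ and $\Gamma:=\frac32\beta+\Psi$. Equation \eqref{S4} becomes
\begin{equation}\label{Z}
\beta Z'=r^2(\Gamma-p)+Nu .
\end{equation}
Recall that $\Gamma$ is nonincreasing and $N$ is increasing. By Step 1 and \eqref{S1}, we have $\int_b^r(s^2p+N|u|)\dif s\le C(b)N(r)$. Therefore
\[
\beta Z(r)+C(b)N(r)\ge\beta Z(b)+\frac{r^3-b^3}3\,\Gamma(r)\qquad\text{for }r\in[b,r_0].
\]
Since $Z(b)>0$, this implies
\begin{equation}\label{Gamma}
\Gamma\le C(b)(Z+N)\qquad\text{on }[2b,r_0].
\end{equation}
If $b=a$, then \eqref{Gamma} holds on all of $[a,r_0]$. Indeed, $Z(a)=a^3/2$, so $Z+N\ge C(a)^{-1}$ wherever $\Gamma>0$, while $\Gamma\le C(a)$.

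\smallskip
3. On the interval where \eqref{Gamma} holds, \eqref{Z} and $p\ge0$ give
\[
\beta(\log Z)'\le C(b)\frac{Z+N}Z=C(b)(1+\rho).
\]
By \eqref{mass}, the integral of the right-hand side is at most $C(b)$. Since $Z(r_0)\ge r_0^3/4$, we conclude that $W\ge C(b)^{-1}$. Then \eqref{S1} bounds $N$ from below, and $\rho=N/(r^2W)$ is bounded from both sides.
\end{proof}

\section{Profiles in the Punctured Space}\label{s5}

\subsection{Solvability of the approximation problem}
We use the standard properties of the Leray-Schauder degree: normalization, excision, invariance under compact homotopies, and existence of a fixed point when the degree is nonzero; see \cite[Chapter 2]{De}.

\begin{proposition}\label{annulus}
If $0<2a<r_0<L$ and $L^2\ge\max\{4\beta,\,2\beta A^2/B\}$, then Problem $(a,L,1)$ has a solution.
\end{proposition}

\begin{proof}
The proof has three steps.

\smallskip
1. \emph{The fixed point map.} Given $(u,e)\in C([a,L])^2$ with $W>0$, define
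\begin{gather*}
N=\frac{L^3}2\exp\Big(-\int_r^L\frac{3\dif s}{2W}\Big),\qquad\rho=\frac N{r^2W},\qquad p=(\gamma-1)\rho e_+,\qquad E=e_++\frac{u^2}2,\\
\Psi=-\frac{\theta A}2+2\int_r^L\frac{\rho u^2}s\dif s,\qquad F=\frac12\int_a^r\rho Es^2\dif s .
\end{gather*}
Set $\K_\theta(u,e):=(\hat u,\hat e)$, where
\begin{align*}
\beta r^2\hat u&=\int_a^r(p-\Psi-\rho Wu)s^2\dif s,\\
\kappa\hat e&=Y_\theta-\frac Fr-\frac\beta2\hat u^2-\int_r^L\Big((\rho E+p)u-\frac{2\lambda u^2}s\Big)\dif s .
\end{align*}
This map is continuous in $(\theta,u,e)$. It sends bounded sets on which $W$ has a positive lower bound into bounded sets of $C^1([a,L])^2$, so it is compact on such sets. By the last computation in Lemma \ref{equiv}, a fixed point satisfies \eqref{S1}--\eqref{S5} and \eqref{BC}, with $e_+$ in place of $e$ in $p$, in $E$, and in the term $Ne$.

\smallskip
2. \emph{Fixed points have $e\ge0$.} On the set $\{e<0\}$, the computation leading to \eqref{Fprime} gives $\kappa(r^2e')'=-r^2Q\le0$. Suppose that this set is nonempty, and let $r_1$ be the left endpoint of one of its components. If $e(r_1)=0$, then $e'(r_1)\le0$. Otherwise $r_1=a$, and then $e'(a)=0$ by \eqref{S5} and \eqref{BC}. In both cases $e$ is nonincreasing on the component. Hence $e(L)<0$ and $e'(L)\le0$.

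Put $z:=Lu(L)-\theta A$. At $r=L$, equations \eqref{S5} and \eqref{BC} give
\[
\kappa Le'=\frac{\theta B}2+\frac{z^2}4+\Big(4\mu-\frac\beta2\Big)u^2-\kappa e .
\]
By the assumption on $L$,
\[
\frac\beta2u(L)^2\le\frac{\beta(z^2+\theta^2A^2)}{L^2}\le\frac{z^2}4+\frac{\theta B}2 .
\]
Thus $e'(L)>0$, which is a contradiction. Every fixed point therefore solves Problem $(a,L,\theta)$.

\smallskip
3. \emph{The degree.} By Theorem \ref{priori}, there is $C_1>0$ such that all fixed points, for all $\theta\in[0,1]$, lie in the bounded open set
\[
\mathcal O:=\{(u,e):\ \|(u,e)\|_\infty<C_1,\ \min W>C_1^{-1}\}.
\]
Hence $\deg(I-\K_\theta,\mathcal O,0)$ does not depend on $\theta$.

For $\theta=0$, the condition $\Y(L)=0$ forces $F(L)=0$, so $(0,0)$ is the only fixed point. Near this point, $\K_0=\K_*+O(\|(u,e)\|_\infty^2)$, where
\[
\K_*(u,e):=\Big(\frac1{\beta r^2}\int_a^r\Big((\gamma-1)e_+-\frac{su}2\Big)s^2\dif s,\ -\frac1{2\kappa r}\int_a^re_+s^2\dif s\Big).
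\]
The map $\K_*$ is compact and positively homogeneous of degree one. Suppose that $(u,e)=\sigma\K_*(u,e)$ with $\sigma\in[0,1]$. Then $e\le0$, hence $e=0$. Consequently $u$ solves a homogeneous Volterra equation, and $u=0$. By compactness and homogeneity, $\|w-\K_*w\|_\infty\ge c\|w\|_\infty$ for some $c>0$.

It follows that, on a small sphere about $(0,0)$, the maps $I-\K_0$, $I-\K_*$, and $I$ are homotopic without zeros. The degree is therefore $1$, and $\K_1$ has a fixed point.
\end{proof}

\subsection{Removal of the two boundaries}
\begin{theorem}\label{punctured}
System \eqref{S1}--\eqref{S5} has a smooth solution on $(0,\infty)$ with $N,W,e>0$ such that
\begin{equation}\label{star}
0\le F\le\frac K4\Big(r^3\Psi+3\beta r^2u+\frac12r^2N\Big)
\end{equation}
and $(\rho,\,ru,\,r^2e,\,\Psi)\to(1,A,B,-\frac A2)$ as $r\to\infty$.
\end{theorem}

\begin{proof}
Take the solutions from Proposition \ref{annulus} with $a=1/j$ and $L=j$, for large $j$. By Theorem \ref{priori}, on each compact subset of $(0,\infty)$, the five unknowns are uniformly bounded and $W$ and $N$ have uniform positive lower bounds. The system then bounds their derivatives. By the Arzel\`a-Ascoli theorem, a subsequence converges locally uniformly to a solution on $(0,\infty)$ with $N,W>0$ and $e\ge0$. The limit satisfies \eqref{star}, and also the bounds of Theorem \ref{priori}(i) on $[r_0,\infty)$ with $\theta=1$.

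To find the behaviour at infinity, write \eqref{S4} and \eqref{S5} as
\[
\beta u'+\Big(\rho W+\frac{2\beta}r\Big)u=p-\Psi,\qquad
\kappa e'+\rho We=\frac F{r^2}+\frac{\rho Wu^2}2+u\Psi+\frac{4\mu u^2}r ,
\]
where $\rho W/r\to\frac12$. We apply Lemma \ref{ode}(i) four times.

The first right-hand side is bounded, so $u=O(r^{-1})$. The second is then $O(r^{-1})$, so $e=O(r^{-2})$. Now $p-\Psi\to\frac A2$, which gives $ru\to A$. Since $\Y\to Y_1$, we also have $F/r\to Y_1$. Hence $r$ times the second right-hand side tends to $Y_1+\frac{A^2}4-\frac{A^2}2=\frac B2$, which gives $r^2e\to B$.

In particular, $e\not\equiv0$. Since $Q\ge0$, the strong maximum principle for $\eqref{P}_3$ shows that $e>0$.
\end{proof}

\section{Solutions including the Origin}\label{s6}

Throughout this section, $(N,\Psi,F,u,e)$ is the solution from Theorem \ref{punctured}.

\subsection{An autonomous system}
Let $\tau:=\log\frac1r$, and let a dot denote $\mathrm d/\mathrm d\tau$. The centre corresponds to $\tau=+\infty$. Set
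\[
V:=\frac ur<\frac12,\qquad\omega:=\frac12-V,\qquad T:=\frac e{r^2},\qquad q:=\frac Nr,\qquad f:=\frac F{r^3}.
\]
Up to a constant factor, $q$ is the local Reynolds number. We have $p=(\gamma-1)qT/\omega$, and \eqref{S1}, \eqref{S2}, \eqref{S4}, \eqref{S5} become
\begin{gather}
\dot q=q\Big(1-\frac3{2\omega}\Big),\qquad\dot\Psi=\frac{2qV^2}\omega,\label{A1}\\
\beta\dot V=3\beta V+\Psi+qV-p,\label{A2}\\
\kappa\dot T=(2\kappa+q)T-f-\tfrac12qV^2-V\Psi-4\mu V^2 .\label{A3}
\end{gather}
Inequality \eqref{star} becomes
\begin{equation}\label{A4}
0\le f\le\frac K4\Big(\Psi+3\beta V+\frac q2\Big).
\end{equation}

\subsection{Boundedness of the stress}
\begin{proposition}\label{stress}
The nondecreasing function $\Psi(\tau)$ has a finite limit as $\tau\to\infty$.
\end{proposition}

We argue by contradiction. In the rest of this subsection, \emph{assume that $\Psi\to\infty$}. A statement holds \emph{eventually} if it holds for all sufficiently large $\tau$, and we always take $\tau$ so large that $\Psi\ge1$. Unless stated otherwise, the constants $c$, $c_0$, $C$, $C_*$, $\Lambda$ are positive and depend only on $(\gamma,\mu,\lambda,\kappa)$. Set
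\[
y:=\frac q\Psi,\qquad H:=\kappa T+\frac{3\beta}8V_-^2 .
\]
By \eqref{A1},
\begin{equation}\label{ydot}
-\frac{\dot y}y=\frac{1+V+2yV^2}\omega .
\end{equation}

\begin{lemma}\label{basic}
Eventually, we have
\begin{gather}
y\le\frac14,\qquad f\le\frac{3K}{10}\Psi,\qquad V_-\le\frac\Psi\beta,\label{B1}\\
\frac{\dot\Psi}\Psi\le2yV_-+\frac{y-\dot y}3,\label{B2}\\
\dot H\ge c_0qH-C_*\Psi,\label{B3}
\end{gather}
and
\begin{equation}\label{B4}
\dot H\ge c_0H-C_*\Psi\qquad\text{whenever }\ V_-\le\frac\Psi{6\beta}\ \text{ or }\ T\ge V_-^2 .
\end{equation}
\end{lemma}

\begin{proof}
For all real $V$, we have $1+V+\frac12V^2\ge\frac14(\frac12-V)$. By \eqref{ydot}, $\dot y\le-\frac y4$ whenever $y\ge\frac14$. Hence $y\le\frac14$ eventually. The other two bounds in \eqref{B1} follow from \eqref{A4}, since $\frac9{32}<\frac3{10}$ and $\Psi\to\infty$.

Next, $V^2/\omega\le V_-+\frac1{4\omega}$. Also $\dot y\le y(1-\frac3{2\omega})$, that is, $y/\omega\le\frac23(y-\dot y)$. Since $\dot\Psi/\Psi=2yV^2/\omega$, this proves \eqref{B2}.

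Where $V\ge0$, equation \eqref{A3} gives
\[
\dot H\ge(2\kappa+q)T-f-\frac q8-\frac\Psi2-\mu,
\]
which implies both \eqref{B3} and \eqref{B4}. Where $V<0$, we use \eqref{A2}, \eqref{A3}, $p\ge0$, and $3\beta\ge4\mu$ to get
\[
\dot H\ge(2\kappa+q)T+\tfrac14qV^2+\tfrac14V_-(\Psi+3\beta V)-f .
\]
By \eqref{A4}, the third term is at least $-\frac18qV_-\ge-\frac18qV^2-\frac q{32}$. This proves \eqref{B3}, and also \eqref{B4} when $T\ge V_-^2$. If $V_-\le\frac\Psi{6\beta}$, the third term is at least $\frac{3\beta}4V^2$, and \eqref{B4} follows again.
\end{proof}

The next lemma compares $H$ with the energy contained inside the sphere.

\begin{lemma}\label{Hq}
Eventually, $q\min\{1,q\}^2H\le C\Psi$.
\end{lemma}

\begin{proof}
Fix a small radius $r_1$, and let the subscript $1$ denote values at $r_1$. Put $D:=r_1^3\Psi_1$ and $G:=r^2H$. Then $G\le CE$ and $F_1\le CD$. By \eqref{S2} and \eqref{S3},
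\[
r^3\Psi(r)\le D+2\int_r^{r_1}\rho u^2s^2\dif s\le D+8F_1\le CD\qquad\text{for }r\le r_1 .
\]
On the interval $I:=\{r\le r_1:\ N(r)\ge N_1/2\}$, inequality \eqref{B3} therefore gives
\[
\dot G\ge\Big(\frac{c_0N_1}{2r}-2\Big)G-\frac{C_2D}r
\]
for a constant $C_2$. Set $G_*:=4C_2D/(c_0N_1)$. As long as $G\ge G_*$, we have $\dot G\ge(\frac{c_0N_1}{4r}-2)G$. With $z:=r_1/r\ge1$, it follows that
\begin{equation}\label{G}
G(r)\ge G_1z^{-2}\exp\Big(\frac{c_0q_1}4(z-1)\Big)\ge c_1\min\{1,q_1\}^2G_1 .
\end{equation}
Here $c_1:=\min\{1,c_0/8\}^2$, and we used $\exp(s)\ge(1+\frac s2)^2$ for $s\ge0$.

If the last expression in \eqref{G} is at most $G_*$, then the lemma holds at $r_1$, because $N_1G_1/D=q_1H_1/\Psi_1$. Otherwise, \eqref{G} holds on all of $I$ by continuity.

In this case $I\ne(0,r_1]$. Indeed, \eqref{B1} gives $W\le Cr\Psi\le CDr^{-2}$ for $r\le r_1$. If $I=(0,r_1]$, then $F'=NE/(2W)$ would grow exponentially in $1/r$ by \eqref{G}, contradicting $F\ge0$. Hence $\int_I\rho s^2\dif s=N_1/3$, and
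\[
CD\ge F_1\ge\frac12\int_I\rho Es^2\dif s\ge cN_1\min\{1,q_1\}^2G_1 .\qedhere
\]
\end{proof}

\begin{lemma}\label{Hbound}
Eventually, $H\le2\Lambda\Psi$ for a constant $\Lambda$.
\end{lemma}

\begin{proof}
The proof has three steps.

\smallskip
1. Let $j\in\{1,2\}$ and $h:=H/\Psi^j$. When $j=1$, assume in addition that $V_-\le\frac\Psi{6\beta}$ eventually. We claim that $h\le2\Lambda$ eventually, provided that $\Lambda$ is large.

Suppose that $h(\tau_1)\ge2\Lambda$ for some large $\tau_1$, and consider the times $\tau\ge\tau_1$ up to which $h\ge\Lambda$. At these times \eqref{B4} applies. For $j=1$ this is our assumption. For $j=2$, the bounds $H\ge\Lambda\Psi^2$ and $V_-\le\Psi/\beta$ imply $T\ge V_-^2$. Lemma \ref{Hq} gives $q\le Ch^{-1/3}$, and \eqref{B1}--\eqref{B2} give
\begin{equation}\label{Psirate}
\frac{\dot\Psi}\Psi\le Cq-\frac{\dot y}3 .
\end{equation}
Therefore, for large $\Lambda$,
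\[
\frac{\mathrm d}{\mathrm d\tau}\Big(\log h-\frac{jy}3\Big)\ge c_0-\frac{C_*}\Lambda-C\Lambda^{-1/3}\ge\frac{c_0}2 .
\]
Since $0\le\frac{jy}3\le\frac16<\log2$, the function $h$ stays above $\Lambda$ for all $\tau\ge\tau_1$ and grows exponentially. Hence $q$ is integrable in $\tau$. By \eqref{Psirate}, $\log\Psi$ is bounded, which is a contradiction.

\smallskip
2. We now verify that $V_-\le\frac\Psi{6\beta}$ eventually. By Step 1 with $j=2$, we have $T\le C\Psi^2$ eventually. At large times with $V\le-\frac\Psi{6\beta}$, we have $H\ge c\Psi^2$, so Lemma \ref{Hq} gives $q\le C\Psi^{-1/3}$. Since also $\omega\ge c\Psi$ at such times,
\[
p+qV_-\le Cq\Psi\le C\Psi^{2/3}.
\]
In particular, \eqref{A2} shows that $\beta\dot V\ge\frac\Psi2-C\Psi^{2/3}>0$ whenever $V=-\frac\Psi{6\beta}$ and $\tau$ is large. As $\Psi$ is nondecreasing, the solution cannot enter the region $\{V\le-\frac\Psi{6\beta}\}$ at a large time. Nor can it remain there forever, because in that region $\dot q\ge\frac q2>0$ by \eqref{A1}, while $q\le C\Psi^{-1/3}\to0$.

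\smallskip
3. Step 1 now applies with $j=1$, and this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stress}]
We construct a Lyapunov function that forces $y$ to decay exponentially. The proof has three steps.

\smallskip
1. Let $\chi(V):=\min\{-V,3\}$ and $X(V):=\int_0^V\chi(s)\dif s$. Then $|\chi|\le3$ and $X\le0$. Set
\[
J:=\frac1\Psi\Big(\frac{\kappa T+\frac\beta2V^2}K+\beta X(V)\Big).
\]
By Lemma \ref{Hbound}, eventually
\begin{equation}\label{Jbound}
J\le\frac{4H}{3\Psi}+\frac\beta{8\Psi}\le C,\qquad V^2\le C\Psi .
\end{equation}
From \eqref{A2} and \eqref{A3},
\[
\frac{\mathrm d}{\mathrm d\tau}\Big(\kappa T+\frac\beta2V^2\Big)=2\kappa T+3\zeta V^2+\frac{qV^2}2+(qT-pV)-f .
\]
Moreover,
\[
qT-pV=p\Big(\frac1{2(\gamma-1)}-KV\Big)\ge Kp\chi(V),\qquad
\beta\frac{\mathrm d}{\mathrm d\tau}X(V)=\chi(V)(3\beta V+\Psi+qV-p).
\]
Thus the pressure terms in $\dot J$ have a nonnegative sum. Using \eqref{B1} and \eqref{Jbound}, we obtain
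\[
\dot J\ge\chi(1+yV)-\frac3{10}-C\Psi^{-1/2}-2J\frac{yV^2}\omega .
\]

\smallskip
2. Combining this with \eqref{ydot}, we get
\[
\frac{\mathrm d}{\mathrm d\tau}\Big(\frac J2-\log y\Big)\ge\Big(\frac\chi2+\frac3{2\omega}-\frac{23}{20}\Big)+y\Big(\frac{\chi V}2+\frac{2V^2}\omega\Big)-J\frac{yV^2}\omega-C\Psi^{-1/2}.
\]
The first bracket on the right is at least $\frac3{10}+\frac1{20\omega}$. This is clear for $V\le-3$. For $V\ge-3$ we have $\chi=\omega-\frac12$, and the claim follows from
\[
\frac\omega2+\frac{29}{20\omega}\ge2\sqrt{\frac{29}{40}}>\frac{17}{10}.
\]
The second bracket is at least $\frac{V^2}{4\omega}$, because $|\chi|\omega\le\frac72|V|$ for all $V<\frac12$. Hence
\[
\frac{\mathrm d}{\mathrm d\tau}\Big(\frac J2-\log y\Big)\ge\frac3{10}+\frac1{20\omega}+\Big(\frac14-J\Big)\frac{yV^2}\omega-C\Psi^{-1/2}.
\]
The third term is nonnegative when $J\le\frac14$. At large times with $J>\frac14$, \eqref{Jbound} gives $H\ge\Psi/8$, and then Lemma \ref{Hq} gives $q\le C$. At such times,
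\[
J\frac{yV^2}\omega\le\frac C\Psi\Big(V_-+\frac1\omega\Big)\le C\Psi^{-1/2}+\frac C{\Psi\omega}.
\]
In both cases, we conclude that eventually
\[
\frac{\mathrm d}{\mathrm d\tau}\Big(\frac J2-\log y\Big)\ge\frac14 .
\]
Since $J$ is bounded above, $y=O(\exp(-\tau/4))$ as $\tau\to\infty$.

\smallskip
3. Eventually $yV_-^2\le C$. This follows from Lemma \ref{Hq} where $q\ge1$, and from \eqref{Jbound} where $q\le1$. Hence $yV_-\le Cy^{1/2}$, which is integrable in $\tau$. By \eqref{B2}, $\log\Psi$ is bounded. This contradicts the assumption $\Psi\to\infty$.
\end{proof}

\subsection{Limits at the centre}
Let $\Psi_0:=\lim_{r\to0}\Psi$. By \eqref{S2} and Theorem \ref{punctured}, this is the number in Theorem \ref{main}(iii). Constants may now depend on the solution.

\begin{proposition}\label{centre}
As $r\to0$, the functions $\rho$, $e$, $u/r$, $u'$, $e'/r$, and $e''$ have finite limits. Moreover, $e(0)>0$, $p(0)=\max\{\Psi_0,0\}$, and $\beta d(0)=\max\{-\Psi_0,0\}$.
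\end{proposition}

\begin{proof}
The proof has four steps.

\smallskip
1. \emph{Decay of the Reynolds number.} We have $-3V/\omega\le1+18V^2/\omega$, as one sees by distinguishing $V\ge-\frac16$ from $V<-\frac16$. Hence \eqref{A1} gives
\[
\dot q=-2q-\frac{3qV}\omega\le-q+9\dot\Psi .
\]
Since $\dot\Psi\ge0$ is integrable, $q\to0$ and $q$ is integrable near $\tau=\infty$. The function $q/\omega=\frac23(q-\dot q)$ is integrable as well. By \eqref{A4}, $V$ and $f$ are bounded near $\tau=\infty$.

\smallskip
2. \emph{The temperature has a limit.} Equation \eqref{S5} reads
\begin{equation}\label{elast}
\kappa e'+\frac qre=r\Big(f+\frac12qV^2+V\Psi+4\mu V^2\Big)=O(r),
\end{equation}
and $\int_0^1q\,s^{-1}\dif s<\infty$ by Step 1. The integrating factor shows that $e$ has a finite limit $e(0)\ge0$, and that $e=O(r^2)$ if $e(0)=0$.

\smallskip
3. \emph{The limit is positive.} Suppose that $e(0)=0$. Then $T$ is bounded, so $p\le Cq/\omega$ is integrable in $\tau$. We first show that $p$ is bounded near the centre.

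If $\Psi_0<0$, then $\beta d=p-\Psi-qV>0$ for small $r$. By $\eqref{P}_1$, $\rho'>0$ there, so $\rho$ and $p$ are bounded. If $\Psi_0\ge0$, we solve \eqref{A2} for the bounded function $V$:
\[
\beta V(\tau)=-\int_\tau^\infty\exp(-3(\sigma-\tau))\,(\Psi+qV-p)(\sigma)\dif\sigma\ \longrightarrow\ -\frac{\Psi_0}3\le0 .
\]
Then $\omega\ge\frac14$ for large $\tau$, and $p\le Cq$ is again bounded. In both cases $d$ is bounded, by \eqref{S4}.

Now let $\Sigma:=\kappa r^2e'+Ne$, which is $O(r^3)$ by \eqref{elast}. Equations \eqref{S1} and $\eqref{P}_3$ give
\[
\Sigma'=r^2\Big(\frac{\rho e}2+pd-Q\Big)\le Cr^2\rho e .
\]
With $\bar e(r):=\sup_{(0,r]}e$, it follows that $\kappa r^2e'\le\Sigma\le CN\bar e$. Integrating from $0$, we get
\[
\bar e(r)\le C\,\bar e(r)\int_0^r\frac qs\dif s .
\]
Thus $\bar e(r)=0$ for small $r$, which contradicts $e>0$.

\smallskip
4. \emph{The remaining limits.} Introduce the variable $s=\int^\tau\omega^{-1}\dif\tau$. It tends to infinity with $\tau$, because $\omega$ is bounded. Equations $\eqref{P}_1$ and \eqref{S4} give
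\[
\beta\frac{\mathrm d\rho}{\mathrm ds}=\rho\big(\Psi+qV-(\gamma-1)e\rho\big).
\]
Here $\Psi+qV\to\Psi_0$ and $e\to e(0)>0$. By Lemma \ref{ode}(ii), $\rho$ has a limit, and $p\to\max\{\Psi_0,0\}$. Then \eqref{S4} gives $\beta d\to\max\{-\Psi_0,0\}$. Since $r^2u=\int_0^rd(s)s^2\dif s$, both $u/r$ and $u'$ tend to $d(0)/3$.

Finally, $q/r^2=\rho\omega$ has a limit, and so does $f=\frac1{2r^3}\int_0^r\rho Es^2\dif s$. Hence $e'/r$ converges by \eqref{elast}, and $e''$ converges by $\eqref{P}_3$.
\end{proof}

\subsection{Proof of the main theorem}
Let $(\rho,u,e)$ be given by Theorem \ref{punctured}. By Lemma \ref{equiv}, the fields \eqref{ansatz} solve \eqref{CNS} classically for $\x\ne0$. By Proposition \ref{centre}, they extend to $\x=0$ with $\rho\in C^0$, $\U\in C^1$, and $e\in C^2$.

In particular, all densities and fluxes in \eqref{CNS} are locally bounded on $\R^3\times(0,\infty)$. Multiply a test function by a cut-off that vanishes for $|\x|\le\delta$ and equals one for $|\x|\ge2\delta$. The resulting error in the weak formulation is $O(\delta^2)$, so the equations hold across the centre. Together with the limits at infinity in Theorem \ref{punctured}, this shows that $(\rho,u,e)$ is a profile in the sense of Definition \ref{def}.

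The limits at $r=0$ and $r=\infty$, and the positivity of $e$ on $[0,\infty)$, give
\[
\rho\le C,\qquad|u|\le\frac{Cr}{1+r^2},\qquad\frac{C^{-1}}{1+r^2}\le e\le\frac C{1+r^2}.
\]
This is statement (i). The locally uniform convergence in (ii) follows from the limits at infinity. The convergence in $L^s_{\rm loc}$ then follows from (i) by dominated convergence.

The formulas in (iii) are contained in Propositions \ref{stress} and \ref{centre}. If $A\le0$ and $\Psi_0\le0$, then $A=0$ and $u\equiv0$. In that case $\Psi\equiv0$, and \eqref{S4} gives $p\equiv0$, which is impossible. This completes the proof of Theorem \ref{main}.\qed

\appendix
\section{Two Facts on Scalar Differential Equations}

\begin{lemma}\label{ode}
Let $b$ and $g$ be continuous on a half-line $[s_0,\infty)$.
\begin{enumerate}
\item[(i)] Suppose that $w'+bw=g$ and $b(s)/s\to b_0>0$, and let $j\in\{0,1\}$. If $s^jg$ is bounded, then $s^{j+1}w$ is bounded. If $s^jg\to g_0$, then $s^{j+1}w\to g_0/b_0$.
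\item[(ii)] Suppose that $w>0$ and $w'=w(g-bw)$, where $g\to g_0\in\R$ and $b\to b_0>0$. Then $w\to\max\{g_0,0\}/b_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $m:=\exp\int_{s_0}^sb$. Then $s^{j+1}w$ is the quotient of $mw$ by $s^{-j-1}m$, and the denominator tends to infinity. The quotient of their derivatives is
\[
\frac{s^{j+1}g}{b-(j+1)/s}.
\]
Both claims follow from L'H\^opital's rule, in its form for upper and lower limits.

For (ii), let $w_0:=\max\{g_0,0\}/b_0$ and $\varepsilon>0$. For large $s$, the derivative $(\log w)'$ has a negative upper bound wherever $w\ge w_0+\varepsilon$, and a positive lower bound wherever $w\le w_0-\varepsilon$. Hence $|w-w_0|\le\varepsilon$ for all large $s$.
\end{proof}

\end{document}
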